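# Black hole entropy: exact departures from area law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The brick wall entropy of a scalar field outside a charged dilatonic black hole is studied without the phase space approximation. Its dependence on the position of the wall is derived from the exact spectrum, with an error that is bounded uniformly in the dilaton coupling $\alpha$ and the temperature. All divergent terms are obtained for the extremal black holes of vanishing area. There are power divergences for $\alpha<1$, a single logarithm for $\alpha=1$ and no divergence for $\alpha>1$. For $\alpha=1$ the known coefficient $1/360$ of the logarithm is shown to be an artefact of the approximation. It is replaced by a series of Bessel functions, which also governs a cutoff-independent term $\log(M^2/{\rm Area})$ near extremality.

## 1 Introduction

A quantum field in equilibrium outside a horizon has infinite entropy. When it is regulated by a reflecting wall, the leading divergence is proportional to the area of the horizon [1,2]. Extremal black holes escape this rule. Mitra [3] found a cubic divergence for the extremal Reissner–Nordström black hole. For the extremal dilatonic black hole of string theory, whose area is zero, the result of [3,4] is

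$$S\approx\frac1{360}\log\frac{2M}{\epsilon}.\tag{1}$$

Here $M$ is the mass, $\epsilon$ is the coordinate distance of the wall from the horizon, and the temperature is $1/8\pi M$.

These results replace the sum over modes by an integral over phase space. Other work has used the optical metric and its heat kernel [5,6], treated general couplings and metrics [7,8], and added higher WKB orders [9] and boundary terms [10]. As far as we know, none of these calculations comes with a bound on its error, and the error need not be small. The true spectrum has been studied numerically for non-extremal horizons [11,12], and in [11] the phase space entropy was found to be too large by two orders of magnitude. The conical method also gives a logarithm for the extremal dilatonic black hole [13], but it uses a different regulator and takes the extremal limit of a non-extremal formula.

In this paper we determine from the exact spectrum

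(a) the change in the entropy when a wall is displaced, with a uniformly bounded error, in (26) and (27);

(b) every divergent term for the extremal black holes with $\alpha>0$, in (29) and (30);

(c) the crossover between the different couplings and the approach to extremality, in (32).

In particular, the coefficient in (1) has to be replaced by $\sum_{k\ \rm odd}\sum_{j\ge1}k^3K_2(2\pi jk)$, which is about 44% of $1/360$. The division into $\alpha<1$, $\alpha=1$ and $\alpha>1$ is the one found by Holzhey and Wilczek in the scattering potentials [14]. The tools, namely determinants, the Riccati form of the WKB series and Poisson summation, are standard. What is new is the uniform control of their errors and the resulting expressions for the entropy.

The black holes to be considered are those of [15]:

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+R^2d\Omega^2,\qquad f=\Big(1-\frac{r_+}r\Big)\Big(1-\frac{r_-}r\Big)^{\gamma},\qquad R^2=r^2\Big(1-\frac{r_-}r\Big)^{1-\gamma},\tag{2}$$

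with $\gamma=(1-\alpha^2)/(1+\alpha^2)$. The Reissner–Nordström case is $\alpha=0$, and the string case is $\alpha=1$, where $r_+=2M$. We take $r_+=1$ and write

$$y=r-1,\qquad \delta=1-r_-\in[0,1].$$

The area of the horizon is $4\pi\delta^{1-\gamma}$, and the Hawking temperature is $\delta^\gamma/4\pi$. The black hole is extremal when $\delta=0$. Since extremal black holes can be assigned any temperature [16], we keep $T>0$ arbitrary.

## 2 Exact mode sums

Consider a minimally coupled scalar field of mass $m$ that vanishes at $y=\epsilon$ and at $y=L$, with $L\ge1$ fixed. Put

$$\Delta=fR^2=y(y+\delta),\qquad dz=dy/\sqrt\Delta,$$

and let a prime denote $d/dz$. Writing the radial part of a mode of frequency $\omega$ as $\varphi=\Delta^{-1/4}\psi$, one finds

$$-\psi''+(\nu^2+W)\psi=\omega^2\rho^2\psi,\qquad \nu=l+\tfrac12,\quad \rho^2=\frac{R^2}{f},\quad W=m^2R^2-\frac{\delta^2}{16\Delta}.\tag{3}$$

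The eigenvalues $\omega_{nl}^2$ are positive because the field energy is positive. The entropy is

$$S(\epsilon,L)=\sum_l2\nu\,S_l,\qquad S_l=\sum_n s(\omega_{nl}/T),\qquad s(x)=\frac{x}{e^x-1}-\log(1-e^{-x}).\tag{4}$$

The sum converges, by min–max comparison with a problem having constant coefficients.

It is convenient to work at imaginary frequency, $\omega^2=-\xi^2$. For a smooth even function $F(\xi)$ define

$$\mathcal D[F]=\frac1{24}\int_0^\infty B_4(\{k\})\,\partial_k^5\big[kF(2\pi Tk)\big]\,dk,\tag{5}$$

where $B_4(\{k\})$ is the periodic Bernoulli function. This functional annihilates constants and converges for all the functions used below. If $\partial_\xi^jF=O(\xi^{-2-j})$, the Euler–Maclaurin formula turns it into a Matsubara sum:

$$\mathcal D[F]=-\tfrac12F(0)-\sum_{k\ge1}\partial_k\big[kF(2\pi Tk)\big].\tag{6}$$

At a given point, set

$$w=\xi\rho,\qquad\theta=T\rho,\qquad Q=\nu^2+W+w^2 .$$

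Equation (6) and Poisson summation give $\mathcal D[e^{-\tau w^2}]=-\Omega(\theta^2\tau)$, where

$$\Omega(x)=\frac12\sum_{k\in\mathbb Z}(1-8\pi^2k^2x)e^{-4\pi^2k^2x}=\frac1{4\sqrt\pi}\sum_{j\ge1}j^2x^{-3/2}e^{-j^2/4x}.\tag{7}$$

Thus $\Omega$ vanishes to all orders at $x=0$, while $\Omega-\frac12$ and its derivatives decay exponentially at infinity. Its moments are

$$\int_0^\infty x^{-\kappa-1}\Omega(x)\,dx=\frac{2^{2\kappa+1}}{\sqrt\pi}\,\Gamma(\kappa+\tfrac32)\,\zeta(2\kappa+1),\qquad\kappa>0.\tag{8}$$

By scaling, the integral (5) for $w^{2i}e^{-\tau w^2}$ converges absolutely and is $O(\tau^{3/2-i})$. We may therefore apply $\mathcal D$ under the usual integrals over $\tau$ that represent logarithms and powers. For the logarithm,

$$\mathcal D[\log(\mu^2+w^2)]=\int_0^\infty\frac{d\tau}\tau\,e^{-\tau\mu^2}\Omega(\theta^2\tau)=\sum_{j\ge1}\frac{1+j\mu/\theta}{j}\,e^{-j\mu/\theta}=s(\mu/\theta).\tag{9}$$

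Now let $u(z,\xi)$ solve $u''=Qu$ with $u=0$ and $u'=1$ at one wall. Its value at the other wall is an entire function of $\xi^2$ of order $\frac12$. Hence it equals $u(z,0)\prod_n(1+\xi^2/\omega_{nl}^2)$, as in the Gelfand–Yaglom formula [17]. The logarithm of the $n$th factor contributes $O(\omega_{nl}^{-3})$ in absolute value to (5). So (9) may be used term by term, and

$$S_l=\mathcal D[\log u].\tag{10}$$

We shall also need some local sums over $l$. The estimates that follow are uniform for $W$ in a bounded part of $[-\frac1{32},\infty)$. The function

$$\Theta(\tau)=\sum_l2\nu\,e^{-\tau(\nu^2+W)}=\frac1\tau+\frac1{12}-W+O(\tau)\tag{11}$$

decays exponentially at large $\tau$. With $\mu^2=\nu^2+W$, define

$$\sigma(\theta,W)=\sum_l2\nu\,\mathcal D[\sqrt Q]=\frac1{2\sqrt\pi}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,\Theta(\tau)\Omega(\theta^2\tau)=\sum_l\frac{2\nu\mu^2}{\pi\theta}\sum_{j\ge1}K_2\Big(\frac{j\mu}\theta\Big),\tag{12}$$

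$$b(\theta,W)=\sum_l2\nu\,\mathcal D[\log Q]=\int_0^\infty\frac{d\tau}\tau\,\Theta(\tau)\Omega(\theta^2\tau)=\sum_l2\nu\,s(\mu/\theta),\tag{13}$$

$$I_{i,q}=\sum_l2\nu\,\mathcal D[w^{2i}Q^{-q}]=-\frac{(-\theta^2)^i}{\Gamma(q)}\int_0^\infty d\tau\,\tau^{q-1}\Theta(\tau)\,\Omega^{(i)}(\theta^2\tau),\qquad q>i.\tag{14}$$

The function $\sigma$ is the entropy per unit length of a tower of massive one-dimensional gases. All these functions, together with their derivatives, vanish faster than any power of $\theta$ as $\theta\to0$.

For $\theta\ge1$ we have $I_{0,q}=O(1)$ if $q>1$. For $i\ge1$, inserting $\Theta=1/\tau+O(1)$ in (14) gives

$$I_{i,q}=c_{i,q}\,\theta^{2(i-q+1)}+O(\theta^{2(i-q)}),\qquad c_{1,3/2}=\frac{2\pi}3,\quad c_{2,5/2}=\frac{2\pi}9.\tag{15}$$

The two constants follow from (8) with $\kappa=\frac12$ after integration by parts. Similarly, (8) and (11) give for large $\theta$

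$$\sigma=\frac{8\pi^3}{45}\theta^3+\frac\pi3\Big(\frac1{12}-W\Big)\theta+O(|W|+\theta^{-1}),\tag{16}$$

$$b=6\zeta(3)\theta^2+\Big(\frac1{12}-W\Big)\log\theta+b_0(W)+o(1),\tag{17}$$

with $b_0$ continuous. To check the error in (16), subtract the displayed terms of (11) from $\Theta$ in (12). Replacing $\Omega$ by $\frac12$ in what remains costs $O(\theta^{-1})$. The resulting integral is a Lipschitz function of $W$. At $W=0$ it equals $-\zeta_H(-2,\frac12)=0$, where $\zeta_H$ is the Hurwitz zeta function.

## 3 Displacement of the wall

In this section $C$ and all implied constants depend only on $L$ and $m$. We call $\delta\le y\le L$ the outer zone. In the extremal case it is the whole region between the horizon and $y=L$.

Put $v=\delta/y$, so that $0\le v\le1$ in this zone and $y'=y\sqrt{1+v}$. From (2) and (3),

$$\begin{aligned}\rho&=y^{-\gamma}(1+y)^{1+\gamma}(1+v)^{1/2-\gamma},\\ \lambda\equiv\frac{\rho'}\rho&=\sqrt{1+v}\,\Big[-\gamma+\frac{(1+\gamma)y}{1+y}-\frac{(\frac12-\gamma)v}{1+v}\Big],\\ W&=m^2y^{1-\gamma}(1+y)^{1+\gamma}(1+v)^{1-\gamma}-\frac{v^2}{16(1+v)}.\end{aligned}\tag{18}$$

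Hence $|\lambda|<6$ and $-\frac1{32}\le W\le C$. Take $c=\frac1{30}$ and define

$$g=y^c+v^c+(1-\gamma)\,y^{c(1-\gamma)/2},\qquad h=\min(\theta^c,\theta^{-1}).$$

The quantity $\lambda+\gamma$ and the first five derivatives of $\lambda$ and $W$ are $O(g)$. Moreover $dz\le dy/y$, and $\theta$ is within a bounded factor of $Ty^{-\gamma}$. Integration over the outer zone therefore gives

$$\int(g+|\gamma|h)\,dz\le C.\tag{19}$$

Let $\xi$ lie in the sector $|\arg\xi|\le\pi/8$, and put $\eta=g+|\gamma|\min(1,|w|)^c$. Then $|Q|$ is comparable to $\nu^2+|w|^2$, and

$$|Q^{(j)}|\le C\eta|Q|\quad(1\le j\le5),\qquad|\eta'|\le\frac\eta5,\qquad{\rm Re}\sqrt Q\ge\max\Big(\frac25,\sqrt{\frac{|Q|}2}\Big).\tag{20}$$

In particular, $|Q|$ changes only by a bounded factor over a unit interval of $z$.

We first move the outer wall and keep the inner wall fixed at any $\epsilon>0$, which may be smaller than $\delta$. Let $d=z-z(\max(\epsilon,\delta))$. The function $u$ vanishes at the inner wall, and $p=u'/u$ obeys $p'+p^2=Q$. The WKB approximation to $p$ is $P=p_0+\dots+p_4$, where

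$$p_0=\sqrt Q,\qquad2p_0p_j=-p_{j-1}'-\sum_{i=1}^{j-1}p_ip_{j-i}.\tag{21}$$

We shall show that throughout the sector

$$|p-P|\le C\,(\eta+e^{-d/5})\,|Q|^{-2}\qquad{\rm for}\ d\ge3.\tag{22}$$

*A rough bound.* For $\varphi=\Delta^{-1/4}u$ the radial equation gives

$$\Delta\,\bar\varphi\,\partial_y\varphi=\int_\epsilon^y\Big[\Delta|\partial_y\varphi|^2+\big(l(l+1)+m^2R^2+\xi^2\rho^2\big)|\varphi|^2\Big]dy.$$

The right side is nonzero and its argument is at most $\pi/4$ in modulus. Since $p=\varphi'/\varphi+\Delta'/4\Delta$ and $\Delta'>0$, the function $p$ is holomorphic in the sector and $|\arg p|\le\pi/4$. The Riccati equation then implies $|p|'\le|Q|-|p|^2/\sqrt2$. Let $A$ be the maximum of $|Q|$ on $[z-1,z]$. Comparison with the solution $(\sqrt2A)^{1/2}\coth[(A/\sqrt2)^{1/2}x]$ of the corresponding equality, where $x$ is the distance from $z-1$, shows that $|p|\le C|Q|^{1/2}$ for $d\ge1$.

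*The leading order.* We have $(p-p_0)'+(p+p_0)(p-p_0)=-p_0'$ and ${\rm Re}\,p\ge0$. Integrating from the point $z_*$ at which $d=1$, we obtain

$$|p-p_0|\le C|Q(z_*)|^{1/2}e^{-\int_{z_*}^z{\rm Re}\,p_0}+C\int_{z_*}^z\eta(\tilde z)|Q(\tilde z)|^{1/2}e^{-\int_{\tilde z}^z{\rm Re}\,p_0}\,d\tilde z.$$

Split each exponent into two equal halves. By (20), one half decays at a rate of at least $\frac15$. It compensates the variation of $\eta$ in the second term and supplies a factor $e^{-(d-1)/5}$ in the first. The other half absorbs $|Q|^{1/2}$, in the second term by direct integration and in the first as soon as $d\ge2$. Thus $|p-p_0|\le C(\eta+e^{-d/5})$ for $d\ge2$.

*Higher orders.* By induction, $p_j$ with $j\ge1$ is a linear combination of terms

$$Q^{(1-j)/2-N}\,Q^{(j_1)}\cdots Q^{(j_N)},\qquad N\ge1,\quad j_a\ge1,\quad\sum j_a=j.$$

So $|p_j|\le C\eta|Q|^{(1-j)/2}$, and $E=P'+P^2-Q$ satisfies $|E|\le C\eta|Q|^{-3/2}$. The previous step now gives $|p-P|\le C(\eta+e^{-d/5})$ for $d\ge2$, which proves (22) wherever $|Q|$ is below any fixed constant. If $|Q(z)|$ exceeds a sufficiently large constant, then ${\rm Re}\,P\ge|Q(z)|^{1/2}/C$ on $[z-1,z]$. Integrate

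$$(p-P)'+(p+P)(p-P)=-E$$

over that interval. The initial value is suppressed by $e^{-|Q|^{1/2}/C}$, and the source contributes $O(\eta|Q|^{-2})$. This completes the proof of (22).

Next we sum the remainder. Put $\hat g=g+e^{-d/5}$. By (22), the function $F=\sum_l2\nu(p-P)$ is holomorphic in the sector and satisfies

$$|F|\le C\big[\hat g+|\gamma|\min(1,|w|)^c\big](1+|w|)^{-2}.$$

Cauchy's estimates on discs of radius $k/3$ show that $G(k)=\partial_k[kF(2\pi Tk)]$ obeys the same bound with $w=2\pi k\theta$, and that each further derivative gains a factor $1/k$. Formula (6) applies to each $l$, and the resulting double sum converges absolutely.

For $\theta\ge1$, direct summation bounds it by $C(\hat g+|\gamma|\theta^{-2})$. For $\theta\le1$ we use

$$\sum_{k\ge1}G(k)=\int_1^\infty G\,dk+O\Big(|G(1)|+\int_1^\infty|\partial_k^2G|\,dk\Big),\qquad\int_1^\infty G\,dk=-F(2\pi T).$$

Each term here is $O(\hat g+|\gamma|\theta^c)$. Therefore, for all $\theta$,

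$$\sum_l2\nu\,\mathcal D[p-P]=O(\hat g+|\gamma|h).\tag{23}$$

It remains to evaluate the explicit terms. The recursion (21) gives

$$p_1=-\tfrac14(\log Q)',\qquad p_2=\Big(\frac{Q'}{8Q^{3/2}}\Big)'+\frac{Q'^2}{32Q^{5/2}},\qquad p_3=-\Big(\frac{p_2}{2p_0}\Big)',$$

so that

$$\big[\log u\big]_{z_1}^{z_2}=\int_{z_1}^{z_2}\Big[\sqrt Q+\frac{Q'^2}{32Q^{5/2}}+p_4+(p-P)\Big]dz+\Big[-\frac{\log Q}4+\frac{Q'}{8Q^{3/2}}-\frac{p_2}{2p_0}\Big]_{z_1}^{z_2}.\tag{24}$$

Apply $\sum_l2\nu\,\mathcal D$ to this identity. By (10), the left side becomes the change in the entropy. On the right, $\mathcal D$ can be taken under the integral, because Cauchy's estimates make the integrand of (5) $O(k^{-3})$ locally uniformly in $z$. The sums over $l$ converge absolutely and uniformly on $[z_1,z_2]$.

Since $Q^{(j)}=W^{(j)}+w^2(\rho^2)^{(j)}/\rho^2$, a term with $N$ differentiated factors is a combination of monomials $w^{2i}Q^{-q}$ with $i\le N$. The coefficient is $O(g)$ if $i<N$ and $O(g+|\gamma|)$ if $i=N$. Using $Q'=W'+2\lambda w^2$ and (12)–(15), we find the following contributions.

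- The terms $\sqrt Q$ and $\log Q$ give $\sigma$ and $b$.
- The term $Q'^2/32Q^{5/2}$ gives $\frac18\lambda^2I_{2,5/2}+O(g)=\frac\pi{36}\lambda^2\theta+O(g+|\gamma|h)$.
- The term $Q'/8Q^{3/2}$ gives $\frac14\lambda I_{1,3/2}+O(g)=\frac\pi6\lambda\theta+O(g+|\gamma|h)$.
- In $p_4$ we have $q=N+\frac32$, so its contribution is $O(g+|\gamma|h)$.
- In $p_2/p_0$ we have $q=N+1$, so this end point term is $O(1)$.

By (19), all the errors under the integral add up to $O(1)$.

The inner wall is treated in the same way after the reflection $z\to-z$, provided that it stays in the outer zone. The distance $d$ is then measured from the outer wall, and $\lambda$ changes sign. The bound on $\arg p$ follows directly from $p|u|^2=\int(|u'|^2+Q|u|^2)\,dz$.

To state the outcome, define

$$J(y_1,y_2)=\int_{y_1}^{y_2}\Big[\sigma(\theta,W)+\frac\pi{36}\lambda^2\theta\Big]\frac{dy}{\sqrt\Delta},\qquad B_\pm=-\frac14b(\theta,W)\pm\frac\pi6\lambda\theta.\tag{25}$$

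**Displacement formulas.** *If $\delta\le y_1\le y_2$ and $z(L)-z(y_2)\ge3$, then*

$$S(y_1,L)-S(y_2,L)=J(y_1,y_2)+B_-(y_1)-B_-(y_2)+O(1).\tag{26}$$

*If $\epsilon>0$, $y_1\le y_2\le L$ and $z(y_1)-z(\max(\epsilon,\delta))\ge3$, then*

$$S(\epsilon,y_2)-S(\epsilon,y_1)=J(y_1,y_2)+B_+(y_2)-B_+(y_1)+O(1).\tag{27}$$

*Both errors are bounded by a constant depending only on $L$ and $m$, for all $\alpha$, $\delta$, $T$ and wall positions.*

As a check, take $\rho=e^{-z}$ and $W=0$, which is the limiting form of (3) for a massless field near an extremal Reissner–Nordström horizon. The growing part of $J+B_-$ is then

$$\frac{8\pi^3}{135}\theta^3-\frac{3\zeta(3)}2\theta^2+\frac{2\pi}9\theta-\frac1{48}\log\theta.$$

This model is a flat ball. The same four terms follow from (8), (9) and the known Dirichlet heat trace of the unit ball [18],

$$\frac{\tau^{-3/2}}{6\sqrt\pi}-\frac1{4\tau}+\frac{\tau^{-1/2}}{3\sqrt\pi}-\frac1{48}+\dots.$$

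The first of the four is the cubic divergence of [3].

## 4 Extremal black holes

Set $\delta=0$, fix $\alpha>0$ and $T$, and let $y_1=\epsilon\to0$ in (26). The error then has a limit. Indeed, its integrated part converges absolutely by (19), and the end point terms of order $g+|\gamma|h$ tend to zero.

The only other end point term comes from $p_2/p_0$. Its monomials with $i<N$ have coefficients that tend to zero. Those with $i=N$ have convergent coefficients, which tend to zero if $\gamma=0$. They multiply $I_{N,N+1}$, which tends to $c_{N,N+1}$ if $\gamma>0$ and to zero if $\gamma<0$. Hence

$$S(\epsilon,L)=J(\epsilon,L)+B_-(\epsilon)+S_0+o(1).\tag{28}$$

Here and below $S_0$ stands for a finite quantity independent of $\epsilon$.

**Weak coupling, $0<\alpha<1$.** Now $\theta$ grows like $y^{-\gamma}$ and $W=O(y^{1-\gamma})$. So the error in (16) is integrable with respect to $dy/y$, and $W\log\theta\to0$ in (17). From (18),

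$$\rho^3=y^{-3\gamma}(1+y)^{3+3\gamma},\qquad W\rho=m^2y^{1-2\gamma}+O(y^{2-2\gamma}),$$

$$(1+\lambda^2)\rho=(1+\gamma^2)y^{-\gamma}+O(y^{1-\gamma}),\qquad\lambda\rho=-\gamma y^{-\gamma}+O(y^{1-\gamma}).$$

Let $E_\kappa$ denote $\epsilon^{-\kappa}/\kappa$ for $\kappa>0$, $\log(1/\epsilon)$ for $\kappa=0$, and zero for $\kappa<0$. Substitution in (28) gives

$$\begin{aligned}S={}&\frac{8\pi^3}{45}T^3\sum_{j=0}^2\binom{3+3\gamma}{j}E_{3\gamma-j}-\frac{3\zeta(3)}2\,T^2\,\frac{(1+\epsilon)^{2+2\gamma}}{\epsilon^{2\gamma}}+\frac{\pi(1+7\gamma^2)}{36\gamma}\,\frac{T}{\epsilon^\gamma}\\&-\frac\pi3m^2T\,E_{2\gamma-1}-\frac\gamma{48}\log\frac1\epsilon+S_0+o(1).\end{aligned}\tag{29}$$

The first sum is the phase space result, and the remaining terms are the divergences that it misses. The mass of the field produces a divergence precisely when $\alpha^2\le\frac13$. In terms of the optical radius of the wall, the last logarithm is $-\frac1{48}\log\rho(\epsilon)$, with a coefficient independent of the coupling, the temperature and the mass.

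**The string value, $\alpha=1$.** Here $\theta=T(1+y)$, while $W$ and $\lambda$ are $O(y)$. The integrand in (25) is $\sigma(T,0)+O(y)$, and $B_-$ has a limit. Restoring $r_+=2M$, we obtain

$$S=\sigma(2MT,0)\,\log\frac{2M}\epsilon+S_0+o(1).\tag{30}$$

At the Hawking temperature $2MT=1/4\pi$, and (12) gives the coefficient

$$\mathcal C=\sigma\Big(\frac1{4\pi},0\Big)=\sum_{k=1,3,5,\dots}\ \sum_{j\ge1}k^3K_2(2\pi jk).\tag{31}$$

For $x>0$, the error in

$$K_2(x)\approx\sqrt{\frac\pi{2x}}\,e^{-x}\Big(1+\frac{15}{8x}+\frac{105}{128x^2}\Big)$$

has the sign of the next term of the series, $-315/1024x^3$, and is smaller in magnitude [19]. Thus $K_2(2\pi)$ lies between $1.230\times10^{-3}$ and $1.232\times10^{-3}$. The rest of (31) adds less than $2\times10^{-6}$, so

$$1.23\times10^{-3}<\mathcal C<1.24\times10^{-3},\qquad{\rm whereas}\quad\frac1{360}\approx2.78\times10^{-3}.$$

The value $1/360$ is exactly the first term of the high temperature expansion (16), evaluated at $\theta=1/4\pi$. That expansion is not applicable there. The lightest gas in the tower (12) has a mass equal to $2\pi$ times the Hawking temperature, and this does not change as the wall approaches the horizon.

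The coefficient in (30) is also unchanged if the inner wall imposes a Neumann condition on $\varphi$. The Neumann and Dirichlet frequencies interlace, so $S_l$ changes by at most $s(\omega_1/T)$, where $\omega_1$ is the lowest Neumann frequency. The Neumann quadratic form is

$$\int\big[\psi'^2+(\nu^2+W)\psi^2\big]dz+\tfrac12\psi^2\big|_{\rm wall},$$

which gives $\omega_1\ge\nu/(1+L)$. The total change is therefore bounded as $\epsilon\to0$. By contrast, the non-extremal area coefficient depends strongly on the boundary condition [11].

**Strong coupling, $\alpha>1$.** Now $\theta$ vanishes like $y^{|\gamma|}$. The integral $J$ converges and $B_-\to0$. By (28), the entropy has a finite limit as $\epsilon\to0$, at every temperature.

## 5 Approach to extremality

The uniformity of (26) and (27) allows the coupling, the charge and the cutoff to vary together. Let $\epsilon<1$, $30\delta\le L$ and $y_*=\max(\epsilon,\delta)$. Suppose that $T$ and $Ty_*^{-\gamma}$ are both at most some $T_0$. Constants may now depend on $T_0$ as well.

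On $[y_*,L]$ the function $\theta_0=Ty^{-\gamma}$ is bounded, and $\theta=\theta_0[1+O(y+v)]$. The terms $B_\pm$ are therefore bounded. By (12) and (18), the integrand of $J$ with respect to $dy/y$ is

$$\sigma(\theta_0,0)+O\big(y+v+y^{1-\gamma}\theta_0+\gamma^2\theta_0\big).$$

Each error term has a uniformly bounded integral. For the third, note that it is $O(y^{1/2})$ if $\gamma\le\frac12$ and $O((y_*/y)^{1/2})$ if $\gamma\ge\frac12$. For the fourth, use $|\gamma|\theta_0\,dy/y=|d\theta_0|$.

For $\epsilon\ge\delta$ we apply (26) with $z(L)-z(y_2)=3$. A layer of $z$-width at most 3 in the outer zone has bounded entropy, because min–max gives $\omega_{nl}^2\ge(\nu^2-\frac1{32}+n^2\pi^2/9)/\max\rho^2$. This bounds $S(y_2,L)$ and also covers the case $\epsilon>y_2$.

For $\epsilon<\delta$ we apply (27) with $y_1=30\delta$ and $y_2=L$. This is allowed because

$$z(30\delta)-z(\delta)=2\log\frac{\sqrt{30}+\sqrt{31}}{1+\sqrt2}>3.$$

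The result is

$$S(\epsilon,L)=\int_{\max(\epsilon,\delta)}^1\sigma(Ty^{-\gamma},0)\,\frac{dy}y+\begin{cases}O(1),&\epsilon\ge\delta,\\ S(\epsilon,30\delta)+O(1),&\epsilon<\delta,\end{cases}\tag{32}$$

with errors that depend only on $L$, $m$ and $T_0$.

For $\delta=0$ the integral equals $\gamma^{-1}\int_T^{T\epsilon^{-\gamma}}\sigma(\theta,0)\,d\theta/\theta$. The three cases of the previous section thus join in the variable $\gamma\log(1/\epsilon)$. In particular, the finite entropy found for $\alpha>1$ grows like $|\gamma|^{-1}\int_0^T\sigma(\theta,0)\,d\theta/\theta$ as $\alpha\downarrow1$.

For $\alpha\le1$ and $\delta>0$, the Hawking temperature satisfies the hypotheses with $T_0=1/4\pi$. If $\alpha<1$ is fixed, the integral stays bounded as $\delta\to0$. If $\alpha=1$ it does not, and for all $\epsilon<\delta$ we have

$$S(\epsilon,L)=S(\epsilon,30\delta)+\mathcal C\,\log\frac{16\pi M^2}{\rm Area}+O(1).\tag{33}$$

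The first term is the entropy of a thin shell next to the horizon. It contains all the unbounded dependence on the cutoff, including the usual area divergence. The second term comes from the long throat outside the shell, is independent of the cutoff, and grows as the area shrinks. A logarithm with a similar origin is known for near-extremal fivebranes [20].

The background has been kept fixed throughout, and we have not evaluated the constants $S_0$ or the shell entropy. Within the brick wall model, however, the cutoff dependence of every extremal black hole (2) with $\alpha>0$ is now determined up to terms that vanish with the cutoff. The logarithm found in [3,4] survives the exact treatment, but with the coefficient (31), and the same coefficient appears before extremality is reached.
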